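\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\stm}[2]{\par\medskip{\bf #1.}\par\nopagebreak{\it #2}\par\medskip}
\newcommand{\done}{\par\nopagebreak\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The Lorentz-invariant deformation of the Whitham system determines the non-linear Klein--Gordon equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinitely many non-linear Klein--Gordon equations share the same Whitham system. We show that its Lorentz-invariant deformation removes this ambiguity. The first correction is computed in quadratures in any dimension and can never be removed by a local change of variables. Its equivalence class on an arbitrarily small interval of wave numbers determines an analytic potential up to an affine change of the field, for oscillations in a well and for kink trains with one non-degenerate barrier of maximal height per period. For oscillations over a barrier we use the second correction as well. We also prove sharp inequalities for the first correction, which single out the sine-Gordon equation among all smooth periodic potentials.
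\end{abstract}

\section{Introduction.}

This paper is about slow modulations of one-phase solutions of the equation
\begin{equation}\label{KG}
\Box\varphi+V'(\varphi)=0,\qquad \Box=\partial_0^2-\partial_1^2-\dots-\partial_d^2,\quad d\ge1,
\end{equation}
with a smooth non-constant potential $V$. Scalar products are taken in the Minkowski metric. A one-phase solution has the form $\Phi(k\cdot x+\theta_0,\mu)$, where $\mu=k\cdot k\neq0$ and
$$\mu\,\Phi_{\theta\theta}+V'(\Phi)=0 .$$
We allow \emph{oscillations}, for which $\Phi$ is $2\pi$-periodic, and \emph{kink trains}, for which $V$ has a least period $P$ and $\Phi(\theta+2\pi)=\Phi(\theta)\pm P$.

Put $s=\mathrm{sign}\,\mu$, $U=sV$ and $t=\theta/\sqrt{|\mu|}$. The profile is then a trajectory of
\begin{equation}\label{ODE}
\ddot\varphi+U'(\varphi)=0,\qquad E=\tfrac12\dot\varphi^2+U(\varphi).
\end{equation}
We write
$$M(E)=\oint\dot\varphi^2\,dt,\qquad T(E)=M'(E),\qquad L(E)=-T'(E),$$
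so that $T$ is the period and $|\mu|T^2=4\pi^2$. Whenever modulations are discussed we assume $L\ne0$. The waves are then parametrized by $\mu$ in some interval $I$.

In Whitham's method \cite{Wh,Luke} the vector $k$ is replaced by the gradient $k_a=S_a$ of a function of the slow variables $X=\epsilon x$. The Whitham system is
\begin{equation}\label{Wh}
\partial_a\big(W(\mu)S^a\big)=0,\qquad W=\av{\Phi_\theta^2}=\frac{MT}{4\pi^2},
\end{equation}
where $\av{\,\cdot\,}$ is the mean over $\theta$. Since $\mu\,d/d\mu=(T/2L)\,d/dE$, we have
\begin{equation}\label{speed}
1+\frac{2\mu W'}{W}=\frac{T^2}{ML}.
\end{equation}

The system (\ref{Wh}) depends on $V$ only through $M(E)$, and $M(E)$ is far from determining $V$ (\cite[\S12]{LL}; see also \cite{Tr}). For example, take any even $2\pi$-periodic analytic function $f$ with $|f'|<1$ and define $V$ by
\begin{equation}\label{ex}
V=1-\cos u,\qquad \varphi=u+f(u).
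\end{equation}
The odd function $f'$ drops out of $M$. So all these potentials have the Whitham system of the sine-Gordon equation, for every family of waves.

Dispersive corrections to Whitham systems go back to Ablowitz and Benney \cite{AB}. Maltsev \cite{M1,M2} arranged them as deformations in the sense of Dubrovin and Zhang \cite{DZ} and gave their Lagrangian form. In \cite{M3} he constructed the Lorentz-invariant deformation of (\ref{Wh}) for oscillations with $d=1$. He expressed its first correction through an auxiliary function $Z$, which is defined by a linear differential equation. A related gradient expansion in action--angle variables was developed by Levkov, Maslov, Nugaev and Panin \cite{LMNP}.

A deformation is naturally considered up to local changes of variables. The formula of \cite{M3} does not tell which part of the correction survives such changes, or how much that part knows about $V$. We answer these questions as follows.

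1) The first correction is given by an explicit quadrature, without $Z$, for every $d$, and it is never trivial. For $d=1$ it has exactly one invariant, a positive function $B(\mu)$ (Theorem 3.1).

2) The equivalence class of the deformation on any interval $I$ determines an analytic potential, up to an affine change of $\varphi$ and an additive constant (Theorem 4.1). This is the main result. It covers every well, including degenerate ones, and every family of waves of a Morse potential with distinct critical values.

3) Among smooth periodic potentials with a given Whitham system for kink trains, the symmetric single-well one is the unique maximizer of $B$. An even well is also determined by its first correction in the smooth class (Theorems 5.1 and 5.2).

Several tools are borrowed. The reduction of the linearized equation (\ref{KG}) to Hill's equation is standard \cite{JMMP}. Higher-order Whitham systems were matched with Bloch spectra for KdV in \cite{Ro}, and the linear symbol was used as a source of Miura invariants in \cite{AL}. For kink trains the positivity of $B$ corresponds to the sign of the Burnett coefficient in homogenization \cite{COV}.

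The closest analogue of 2) known to us is the semi-classical inverse problem of Colin de Verdi\`ere and Guillemin \cite{CG,CdV}, where the first quantum correction to the action recovers a potential. We take from there the splitting of a well into its width and its asymmetry. The quantum correction is a single integral of a local quantity, while $B$ is an iterated integral, so a different argument is needed.

All series in $\epsilon$ below are formal, and hyperbolicity of (\ref{Wh}) is not assumed.

\section{The deformation and its invariants.}

Let $\varphi(t,E)$ be a smooth family of trajectories of (\ref{ODE}). Consider Hill's equation
\begin{equation}\label{Hill}
\ddot y+U''(\varphi(t,E))\,y+\lambda y=0 ,
\end{equation}
and let $\Delta(\lambda)$ be the trace of its monodromy over the period $T$. For $\lambda=0$ it has the solutions $y_1=\dot\varphi$ and $y_2=\partial_E\varphi$, with
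\begin{equation}\label{y12}
y_1\dot y_2-\dot y_1y_2=1,\qquad y_2(t+T)=y_2(t)+Ly_1(t).
\end{equation}
Hence for $L\neq0$ the kernel of $\hat H=\mu\partial_\theta^2+V''(\Phi)$ on periodic functions is spanned by $\Phi_\theta$.

We fix the origin of $\theta$ so that $\av{\Phi_\theta\Phi_\mu}=0$. This is achieved by a shift depending on $\mu$, and it holds for the even profiles used in \cite{M3}. Put $D=S^a\partial_a$ and $\mu=S^aS_a$. The substitution $\varphi=\phi(S/\epsilon+\theta,X)$ turns the left-hand side of (\ref{KG}) into
$${\cal F}=\mu\phi_{\theta\theta}+V'(\phi)+\epsilon\,(2D\phi_\theta+\Box S\,\phi_\theta)+\epsilon^2\Box\phi .$$
An expression of \emph{degree} $j$ is a polynomial in the derivatives of $k$, with coefficients smooth in $k$ and $\theta$, each term of which contains $j$ differentiations.

\stm{Lemma 2.1}{There are unique series $\phi=\Phi+\sum_{j\ge1}\epsilon^j\Psi_j$ and $R=\sum_{j\ge0}\epsilon^jR_j$ such that, for every function $S$,
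\begin{equation}\label{red}
{\cal F}=\epsilon R\,\Phi_\theta,\qquad \av{\Phi_\theta\Psi_j}=0 .
\end{equation}
Here $\Psi_j$ is periodic of degree $j$, and $R_j$ is independent of $\theta$ and has degree $j+1$. Both series are Lorentz-invariant, and
$$R_0=\Box S+\frac{W'}{W}D\mu,\qquad \Psi_1=Z(\theta,\mu)\,D\mu$$
for some function $Z$.}

Proof. In order $\epsilon^j$ we have $\hat H\Psi_j=R_{j-1}\Phi_\theta+f_j$, where $f_j$ has degree $j$ and is known from the lower orders. Orthogonality of the right-hand side to $\Phi_\theta$ fixes $R_{j-1}$, and the normalization fixes $\Psi_j$. Invariance follows from uniqueness. For $j=1$ we have $f_1=-2\Phi_{\theta\mu}D\mu-\Box S\,\Phi_\theta$. This gives $R_0$ and $\hat H\Psi_1=(W'\Phi_\theta/W-2\Phi_{\theta\mu})D\mu$.
\done

The \emph{deformed Whitham system} is
\begin{equation}\label{def}
\partial_ak_b=\partial_bk_a,\qquad R=0 .
\end{equation}
This is the procedure of \cite{M3}, with the same normalization. The only difference is that we do not use $R=0$ to eliminate $\Box S$ from the higher terms.

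Two systems of the form (\ref{def}), defined for the same $\mu\in I$, are \emph{equivalent to order} $\epsilon^{2j}$ if some substitution
$$\tilde k_a=k_a+\sum_{l=1}^{2j}\epsilon^lK_{a,l},\qquad \deg K_{a,l}=l,$$
turns the equations of the second system, modulo $\epsilon^{2j+1}$, into linear combinations of the equations of the first and their derivatives. The coefficients of these combinations are local expressions. The substitution need not be Lorentz-invariant or respect any Lagrangian structure.

The invariants will come from $\Delta$. Put
$$m(t)=\int_0^ty_1^2\,dt',\qquad \kappa=\frac LM,\qquad \eta=y_2-\kappa\,m\,y_1 .$$
By (\ref{y12}) the function $\eta$ is periodic, and
\begin{equation}\label{wr}
y_1\dot\eta-\dot y_1\eta=1-\kappa y_1^4 .
\end{equation}
Define
\begin{equation}\label{B}
B=M\int_0^T\eta^2\,dt-\Big(\int_0^T\eta\,y_1\,dt\Big)^2 .
\end{equation}
This number does not change when a multiple of $y_1$ is added to $\eta$.

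\stm{Lemma 2.2}{For every periodic trajectory $B>0$, and
\begin{equation}\label{disc}
\Delta(\lambda)=2-ML\,\lambda+\Big(\frac{M^2L^2}{12}-B\Big)\lambda^2+O(\lambda^3).
\end{equation}
If $L\ne0$ and $N(\theta,\mu)$ is defined by $N_\theta=1-\Phi_\theta^2/W$, $\av N=0$, then
\begin{equation}\label{B2}
B=\frac{ML^2}{T}\,\av{(2\mu\Phi_\mu+N\Phi_\theta)^2}.
\end{equation}}

Proof. Variation of constants, $y=c_1y_1+c_2y_2$, turns (\ref{Hill}) into $\dot c=\lambda A(t)c$. The monodromy is $c(0)\mapsto Jc(T)$, where
$$A=\begin{pmatrix}y_1y_2&y_2^2\\-y_1^2&-y_1y_2\end{pmatrix},\qquad J=\begin{pmatrix}1&L\\0&1\end{pmatrix}.$$
The coefficient of $\lambda$ in $\Delta$ is $\int_0^T\tr(JA)\,dt=-ML$.

The coefficient of $\lambda^2$ is the integral over $0<t'<t<T$ of
$$\tr\big(JA(t)A(t')\big)=\omega\,(Ly_1y_1'-\omega),\qquad \omega=y_2y_1'-y_1y_2' .$$
In this computation a prime denotes the value at $t'$. With $x=m-m'$ and $\omega_0=\eta y_1'-y_1\eta'$ we have $\omega=\kappa x\,y_1y_1'+\omega_0$. So the integrand equals
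$$\kappa^2x(M-x)\,(y_1y_1')^2+\kappa(M-2x)\,y_1y_1'\,\omega_0-\omega_0^2 .$$
Using $dm=y_1^2dt$, the first term gives $\kappa^2M^4/12$. The second gives
$$\kappa\int_0^T\eta y_1\Big(\int_0^m(M-2x)\,dx-\int_0^{M-m}(M-2x)\,dx\Big)dt=0,$$
and the third gives $-B$. This proves (\ref{disc}).

By the Cauchy--Schwarz inequality $B\ge0$, with equality only if $\eta$ is proportional to $y_1$. By (\ref{wr}), $y_1$ would then be constant, which is impossible.

Finally, up to multiples of $y_1$,
$$2\mu\Phi_\mu=\frac TL\,y_2-t\,y_1,\qquad N\Phi_\theta=\Big(t-\frac{Tm}{M}\Big)y_1 .$$
Their sum is $(T/L)\eta$. It is orthogonal to $\Phi_\theta$, because $\av{\Phi_\theta\Phi_\mu}=0$ and $\av{N\Phi_\theta^2}=W\av{N-NN_\theta}=0$. This gives (\ref{B2}).
\done

Fix a constant $k$ with $\mu\in I$, and a vector $k^\perp$ with $k\cdot k^\perp=0$ and $k^\perp\cdot k^\perp=-s$. Linearize $R$ at $S=k\cdot X$ in the direction
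$$\delta S=e^{i\xi\cdot X},\qquad \xi=k+\zeta k^\perp,\qquad k\cdot\xi=\mu,\quad \xi\cdot\xi=\mu-s\zeta^2 .$$
We get $\delta R=\hat R(\zeta,\epsilon)\,\delta S$, and by (\ref{speed})
$$\hat R=-\xi\cdot\xi-\frac{2W'}{W}\mu^2+O(\epsilon)=s\Big(\zeta^2-\frac{4\pi^2}{ML}\Big)+O(\epsilon).$$
The roots of the leading term are simple, so each of them extends to a unique root $\zeta\in\mathbb C[[\epsilon]]$ of $\hat R$.

\stm{Lemma 2.3}{These roots satisfy $\Delta(\epsilon^2\zeta^2)=2\cos2\pi\epsilon$. In particular,
\begin{equation}\label{zeta}
\zeta^2=\frac{4\pi^2}{ML}-\frac{16\pi^4B}{(ML)^3}\,\epsilon^2+O(\epsilon^4).
\end{equation}
Equivalence to order $\epsilon^{2j}$ preserves $\zeta^2$ modulo $\epsilon^{2j+1}$. Hence it preserves $\Delta(\lambda)$ modulo $\lambda^{j+2}$ at every $\mu\in I$.}

Proof. Write $\delta\phi=\psi(\theta)\,\delta S$ and $v=\Phi_\theta+\epsilon\psi$. The linearization of (\ref{red}), multiplied by $\epsilon$, is
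$$\big[(k\,\partial_\theta+i\epsilon\xi)^2+V''(\Phi)\big]v=\epsilon^2\hat R\,\Phi_\theta .$$
Here $(k\,\partial_\theta+i\epsilon\xi)^2=\mu(\partial_\theta+i\epsilon)^2+s\epsilon^2\zeta^2$. If $\hat R=0$, then $y=e^{i\epsilon\theta}v$ is a non-zero formal solution of (\ref{Hill}) with $\lambda=\epsilon^2\zeta^2$ and multiplier $e^{2\pi i\epsilon}$. The monodromy has determinant one, so $\Delta(\lambda)=2\cos2\pi\epsilon$. By (\ref{disc}) this reads $4\pi^2\epsilon^2=ML\lambda+B\lambda^2+O(\lambda^3)$, which gives (\ref{zeta}).

Now let a second system be equivalent to the first, and work modulo $\epsilon^{2j+1}$. The substitution fixes constant $k$. Its linearization maps the solution $\delta k=i\xi\,e^{i\xi\cdot X}$ to a solution $\delta\tilde k=(i\xi+O(\epsilon))\,e^{i\xi\cdot X}$ of the second linearized system. The equations $\partial_a\tilde k_b=\partial_b\tilde k_a$ force this amplitude to be $(1+O(\epsilon))\,i\xi$ with a scalar factor. The remaining equation then says that $\zeta$ is a root for the second system too. As the roots are simple, they agree modulo $\epsilon^{2j+1}$. Inverting the series $\lambda=\epsilon^2\zeta^2$ in the variable $\epsilon^2$ gives the last claim.
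\done

\section{Lagrangian formalism and the first correction.}

As in \cite{M2,M3}, we substitute the series $\phi$ of Lemma 2.1 into the averaged Lagrangian
$${\cal L}=\Big\langle\tfrac12\mu\phi_\theta^2-V(\phi)+\epsilon\,\phi_\theta D\phi+\tfrac12\epsilon^2\,\partial\phi\cdot\partial\phi\Big\rangle .$$
Integration by parts gives
$$\delta\!\int{\cal L}\,dX=-\int\big(\epsilon^{-1}\av{{\cal F}\phi_\theta}\,\delta S+\av{{\cal F}\,\delta\phi}\big)dX=-\int R\,\big(\av{\Phi_\theta\phi_\theta}\,\delta S+\epsilon\av{\Phi_\theta\,\delta\phi}\big)dX .$$
So the Euler--Lagrange expression is $-(W+O(\epsilon))R$, where $O(\epsilon)$ is a series of differential operators. The operator in brackets is invertible. Therefore the Euler--Lagrange equation is the same as $R=0$.

\stm{Theorem 3.1}{Put $a=\av{\Phi_\mu^2}$ and
\begin{equation}\label{h}
h=-\frac{T^3B}{8\mu^3M^2L^3}=-\frac{W+2\mu W'}{8\mu^3W}\,\av{(2\mu\Phi_\mu+N\Phi_\theta)^2}.
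\end{equation}

1) For every $d$,
$${\cal L}={\cal L}_0(\mu)+\epsilon^2\Big[h\,(D\mu)^2+a\Big(\tfrac12\,\partial\mu\cdot\partial\mu+\frac{W'}{W}(D\mu)^2\Big)\Big]+O(\epsilon^3),$$
where ${\cal L}_0'=W/2$.

2) The function $h$ has no zeros. On no interval is the deformed system equivalent to order $\epsilon^2$ to the Whitham system (\ref{Wh}).

3) For $d=1$ the deformed system is equivalent to order $\epsilon^2$ to the Euler--Lagrange equation of ${\cal L}_0+\epsilon^2h\,(D\mu)^2$, that is, to
$$\partial_a\Big[WS^a+2\epsilon^2\Big(h\,D\mu\,\partial^a\mu-S^a\big(h'(D\mu)^2+2h\,D^2\mu+2h\,\Box S\,D\mu\big)\Big)\Big]=0 .$$
Two deformed systems are equivalent to order $\epsilon^2$ if and only if they have the same functions $ML$ and $B$ of $\mu$.}

Proof. 1) The profile $\Phi$ is a critical point of $\av{\frac12\mu\phi_\theta^2-V(\phi)}$. Hence ${\cal L}_0'=W/2$, the term of order $\epsilon$ is $\av{\Phi_\theta\Phi_\mu}D\mu=0$, and $\Psi_2$ does not enter in order $\epsilon^2$. The term of that order is
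$$-\tfrac12\av{\Psi_1\hat H\Psi_1}+\av{\Psi_{1\theta}D\Phi}+\av{\Phi_\theta D\Psi_1}+\tfrac12a\,\partial\mu\cdot\partial\mu .$$
Since $\av{\Phi_\theta\Psi_1}=0$, both middle terms equal $-\av{\Psi_1\Phi_{\theta\mu}}D\mu$. As $\Psi_1=Z\,D\mu$, the sum has the form $b(\mu)(D\mu)^2+\frac12a\,\partial\mu\cdot\partial\mu$.

We find $b$ from the dispersion relation. The quadratic part of ${\cal L}$ at $S=k\cdot X$ gives
$$\tfrac12W\,\xi\cdot\xi+W'\mu^2+\epsilon^2\big(2a\mu^2\,\xi\cdot\xi+4b\mu^4\big)=O(\epsilon^3).$$
Therefore
$$s\zeta^2=\mu+\frac{2\mu^2W'}{W}+\frac{8\mu^4}{W}\Big(b-\frac{aW'}{W}\Big)\epsilon^2+O(\epsilon^3).$$
Comparison with (\ref{zeta}), using $W=MT/4\pi^2$ and $4\pi^2=|\mu|T^2$, shows that $b-aW'/W$ is the first expression in (\ref{h}). The second expression follows from (\ref{speed}) and (\ref{B2}).

2) We have $B>0$. So $h\neq0$ and the $\epsilon^2$ term of (\ref{zeta}) is non-zero, whereas for (\ref{Wh}) the root $\zeta$ is independent of $\epsilon$. Now apply Lemma 2.3.

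3) For $d=1$ the Cayley--Hamilton identity for the matrix $S^a{}_b$, contracted twice with $k$, gives
$$\mu\big((\Box S)^2-S_{ab}S^{ab}\big)=\Box S\,D\mu-\tfrac12\,\partial\mu\cdot\partial\mu .$$
Hence, for any $f(\mu)$,
$$\partial_a\Big[f\,\big(S^a\Box S-\tfrac12\partial^a\mu\big)\Big]=\frac{(\mu f)'}{\mu}\Big(\Box S\,D\mu-\tfrac12\,\partial\mu\cdot\partial\mu\Big).$$
Take $(\mu f)'=\mu a$. Up to a divergence, the $\epsilon^2$ term of ${\cal L}$ becomes $h(D\mu)^2+aR_0D\mu$. Since $\delta\int{\cal L}_0\,dX=-\int WR_0\,\delta S\,dX$, the invertible substitution $S\mapsto S+\epsilon^2(a/W)D\mu$ cancels $aR_0D\mu$. Variation of the remaining Lagrangian gives the stated equation.

Equality of $ML$ and $B$ is necessary for equivalence by Lemma 2.3. Conversely, $ML$ determines $W$ up to a constant factor by (\ref{speed}). Together with $B$ it determines
$$h/W=-2s\pi^4B\big/\big(\mu^4(ML)^3\big).$$
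So the two reduced Lagrangians give the same equation.
\done

\section{Reconstruction of the potential.}

We begin with a smooth well. Let $U(0)=0$ be a minimum of order $2n$, and let the orbits under consideration enclose no other critical point. Introduce a coordinate $u$ by
$$U=\tfrac12u^{2n},\qquad \varphi=g(u),\qquad g'=F+G>0,$$
where $F$ is even and $G$ is odd. Put
$$r=(2E)^{1/2n},\qquad p=\sqrt{r^{2n}-u^{2n}},\qquad \sigma=p^{-3}-\kappa p .$$
Then
\begin{equation}\label{Mwell}
M=4\int_0^rpF\,du=4r^{n+1}\int_0^1\sqrt{1-v^{2n}}\,F(rv)\,dv .
\end{equation}
By Abel's inversion, knowing $M$ is the same as knowing $n$ and $F$. The asymmetry $G$ remains free.

Formula (\ref{Mwell}) gives $M\sim CE^\gamma$ with $\gamma=(n+1)/2n$, and this asymptotics can be differentiated. Hence
\begin{equation}\label{small}
\kappa r^{4n}=\frac{4E^2L}{M}\ \longrightarrow\ 4\gamma(1-\gamma)=1-\frac1{n^2}<1\qquad(E\to0).
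\end{equation}

For a smooth function $f$ on $[0,r]$, the product $\sigma f$ is $(r-u)^{-3/2}$ times a smooth function. So it has exactly one primitive $\chi_f$ on $[0,r)$ such that $p\chi_f$ is smooth at $u=r$. This primitive is linear in $f$. Define the symmetric bilinear form
$$Q(G_1,G_2)=\int_0^rp\,\Big(F\chi_{G_1}\chi_{G_2}+\chi_F\big(G_1\chi_{G_2}+G_2\chi_{G_1}\big)\Big)du .$$
It depends on the well only through $n$ and $F$.

\stm{Lemma 4.1}{We have $\chi_F(0)=0$ and
\begin{equation}\label{BQ}
B=B_0+4M\,Q(G,G),
\end{equation}
where $B_0$ belongs to the even well with the same function $M$. If $4E^2L<M$, then $\sigma$ and $\chi_F$ are positive on $(0,r)$, and
\begin{equation}\label{Qpos}
Q(G_1,G_2)=\int_0^r\beta\,\chi_F\,\chi_{G_1}\chi_{G_2}\,du,\qquad \beta=\frac{4n\,u^{2n-1}p^2}{(1-\kappa p^4)^2}.
\end{equation}}

Proof. Start the trajectories at their left turning points. Then $\eta$ is even and periodic, so it is even about $t=T/2$ as well, and $\int_0^T\eta y_1\,dt=0$. Being even about each turning point, $\eta$ is a smooth function of $u$ on $[-r,r]$.

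On the first half-period $y_1=p$ and $dt=g'du/p$. By (\ref{wr}) the function $\chi=\eta/p$ satisfies $d\chi/du=\sigma g'$. Its odd and even parts in $u$ are therefore $\chi_F$ and $\chi_G$. In particular $\chi_F(0)=0$. Now
$$B=2M\int_{-r}^r\chi^2p\,g'\,du=4M\int_0^rp\,\big(F\chi_F^2+F\chi_G^2+2G\chi_F\chi_G\big)du ,$$
which is (\ref{BQ}).

If $4E^2L<M$, then $\kappa p^4<1$. So $\sigma>0$, and hence $\chi_F>0$. Write
$$G_1\chi_{G_2}+G_2\chi_{G_1}=(\chi_{G_1}\chi_{G_2})'/\sigma$$
and integrate by parts. The boundary terms vanish: $\chi_F(0)=0$, and near $u=r$ we have $p/\sigma=O(p^4)$ while each $\chi$ is $O(1/p)$. Finally, $(p\chi_F/\sigma)'=pF-\beta\chi_F$, because $-(p/\sigma)'=\beta$.
\done

\stm{Lemma 4.2}{Let $U$ and $\tilde U$ be analytic, with strict local minima $U(0)=\tilde U(0)=0$. If $M=\tilde M$ and $B=\tilde B$ for small $E>0$, then $\tilde U(\varphi)=U(\pm\varphi)$.}

Proof. The two wells have the same $n$ and $F$. Put $G_1=G-\tilde G$ and $G_2=G+\tilde G$. By (\ref{BQ}), $Q(G_1,G_2)=0$ for all small $r$.

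Suppose that neither $G_j$ vanishes identically. The functions $w_j=G_j/F$ are analytic and vanish at $0$. After changing their signs if necessary, both are strictly increasing on $[0,r]$ for small $r$. We have
$$\chi_{G_j}(u)=w_j(r)\,\chi_F(u)+\int_u^r\sigma F\,\big(w_j(r)-w_j\big)\,du' .$$
Indeed, the integral converges, and the right-hand side has the derivative and the behaviour at $r$ that define $\chi_{G_j}$. By (\ref{small}) and Lemma 4.1, both terms are positive for small $r$. Then (\ref{Qpos}) gives $Q(G_1,G_2)>0$, a contradiction.

Thus $\tilde G=\pm G$. This means $\tilde g(u)=g(u)$ or $\tilde g(u)=-g(-u)$.
\done

Now let $V$ be real analytic on an interval. A family of waves, continued towards lower energies, ends at a critical value $E_0=U(\varphi_0)$. We consider three types of families.

\smallskip
(W) \emph{Oscillations in a well.} The orbits shrink to a local minimum $\varphi_0$ of any order.

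(K) \emph{Kink trains.} The value $E_0=\max U$ is attained at one point $\varphi_0$ per period, and $U''(\varphi_0)<0$.

(O) \emph{Oscillations over a barrier.} The orbits tend to a figure eight with a single saddle $\varphi_0$, $U''(\varphi_0)<0$, and with $U'\ne0$ at the two turning points.
\smallskip

If $V$ is a Morse function with distinct critical values (per period, when $V$ is periodic), every family is of one of these types.

In cases (K) and (O) the inverted potential $U^*=E_0-U$ has a well at $\varphi_0$. Put $e=E-E_0$. Let $T^*$ and $\Delta^*$ be the period and the discriminant of this well at the energy $-e$, and put $\tau=\Delta^*(-\lambda)$. Let $\nu$ be the number of passages over the barrier in one period: $\nu=1$ for (K) and $\nu=2$ for (O). The next lemma is a Picard--Lefschetz formula for $\Delta$.

\stm{Lemma 4.3}{The functions $T^*$ and $\tau$ are holomorphic near $e=0$. The functions $T$ and $\Delta$ continue analytically along all paths in a small punctured disc about $e=0$. Denote their branches after $j$ positive turns by $T_j$ and $\Delta_j$, and put $\Theta_j=\Delta_{j+1}-\Delta_j$. Then $T_j=T_0-ij\nu T^*$, and
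\begin{align}
\Delta_{j+1}+\Delta_{j-1}&=\tau\,\Delta_j &&\text{for type (K)},\label{recK}\\
\Theta_{j+1}+\Theta_{j-1}&=(\tau^2-2)\,\Theta_j &&\text{for type (O)}.\label{recO}
\end{align}}

Proof. Near $\varphi_0$ write $U=E_0-u^2/2$ and $\varphi=g(u)$ with $g'(0)>0$. Choose $\rho$ so that $g$ and $U''\circ g$ are holomorphic for $|u|<2\rho$. On a trajectory $\dot\varphi^2-u^2=2e$. In terms of $z=\dot\varphi+u$,
$$u=\frac12\Big(z-\frac{2e}{z}\Big),\qquad dt=g'(u)\,\frac{dz}{z}.$$
For small complex $e\neq0$ we have $|u|<2\rho$ in the annulus $2|e|/(3\rho)<|z|<3\rho$. There (\ref{Hill}) is a holomorphic linear system for $(y,\dot y)$ with trace zero.

The passage from $u=-\rho$ to $u=\rho$ is a path from $z_-=2e/z_+$ to $z_+=\rho+\sqrt{\rho^2+2e}$. Let $\Pi$ be its transfer matrix, and let $\Gamma$ be the monodromy along the positive circle through $z_-$. When $e$ turns once about zero, so does $z_-$, while $z_+$ stays near $2\rho$. Hence $\Pi_j=\Pi_0\Gamma^{-j}$, and the time of passage changes by $-j\oint dt$.

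The quantities $\oint dt$ and $\tr\Gamma$ can be computed on $|z|=\rho$, so they are holomorphic at $e=0$. For $e<0$ use instead the circle $z=\sqrt{-2e}\,\exp(i\alpha)$. On it $u=\sqrt{-2e}\cos\alpha$ and $dt=i\,dt^*$, where $t^*$ is the time of the real oscillation in the well $U^*$. Equation (\ref{Hill}) becomes Hill's equation of that oscillation with parameter $-\lambda$. So $\oint dt=iT^*$ and $\tr\Gamma=\tau$.

The remaining arcs of the orbit stay away from equilibria and cross $u=\pm\rho$ transversally. Their times and transfer matrices are holomorphic at $e=0$. In case (O) the backward passage has the transfer matrix $\iota\Pi^{-1}\iota$, where $\iota=\mathrm{diag}(1,-1)$. This gives the formula for $T_j$. It also shows that
$$\Delta_j=\tr(C_1\Gamma^{-j})\quad\text{for (K)},\qquad \Delta_j=\tr(C_1\Gamma^jC_2\Gamma^{-j})\quad\text{for (O)},$$
with matrices $C_1$, $C_2$ independent of $j$. Now (\ref{recK}) follows from $\Gamma+\Gamma^{-1}=\tau$. Conjugation by $\Gamma$ is annihilated by the polynomial $(x-1)(x^2-(\tau^2-2)x+1)$, and this gives (\ref{recO}).
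\done

\stm{Theorem 4.1}{Let $V$ and $\tilde V$ be real analytic. For each of them take a family of waves of type (W), (K) or (O). Suppose that on some interval $I$ the two deformed Whitham systems are equivalent to order $\epsilon^2$. If one of the families has type (O), suppose that they are equivalent to order $\epsilon^4$. Then the families have the same type, and
$$\tilde V(\varphi)=c^2\,V\Big(\frac{\varphi-c_1}{c}\Big)+c_2$$
for some constants $c\ne0$, $c_1$, $c_2$, wherever both sides are defined.}

Proof. By Lemma 2.3 and (\ref{speed}), $\tilde W/W$ is a positive constant. Replacing $V$ by $c^2V(\varphi/c)$ multiplies $W$ by $c^2$ and does not change $T$ or $\Delta$ as functions of $\mu$. So we may assume $\tilde W=W$. Then $\tilde M=M$ as functions of $T$. Since $dE=dM/T$, the energies differ by a constant, which we absorb into $V$.

Now $\tilde M=M$, and $\tilde\Delta\equiv\Delta$ modulo $\lambda^3$ (respectively $\lambda^4$), on an interval of energies. By analyticity these identities hold down to $\max(E_0,\tilde E_0)$. At the lower end of a family of type (W) we have $M\to0$. For the other two types $T\to\infty$ and $M$ has a positive limit. Neither behaviour can occur inside a family. Hence $\tilde E_0=E_0$, and either both families have type (W) or neither has.

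If both have type (W), Lemma 4.2 finishes the proof. Otherwise the identities extend to all the branches of Lemma 4.3. In particular $\tilde\nu\,\tilde T^*=\nu\,T^*$.

Let both families have type (K). As $\Delta_0=2+O(\lambda)$, formula (\ref{recK}) gives $\tilde\tau\equiv\tau$ modulo $\lambda^3$. Also $\tilde T^*=T^*$. By (\ref{disc}) the wells $U^*$ and $\tilde U^*$ have the same functions $M$ and $B$. By Lemma 4.2 they coincide up to translation and reflection.

Finally, let the first family have type (O). Then
$$\Theta_0=-\lambda\,(M_1L_1-M_0L_0)+O(\lambda^2),$$
and we claim that the bracket does not vanish identically. The function $C=M_1-M_0$ is a primitive of $-2iT^*$, so it is holomorphic near $e=0$ and not identically zero. We have $M_j=M_0+jC$ and $L_j=L_0-jC''$. If the bracket vanished, then by continuation $M_jL_j$ would be independent of $j$. This would give $CC''=0$ and $CL_0=M_0C''$. Hence $L_0\equiv0$, contrary to $T\to\infty$.

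So the quotient $(\Theta_1+\Theta_{-1})/\Theta_0$ is the same for the two families modulo $\lambda^3$. For the first family it equals $\tau^2-2$. For the second it equals $\tilde\tau$ in case (K) and $\tilde\tau^2-2$ in case (O).

Case (K) is impossible. At $e=0$ the oscillation in $U^*$ is harmonic with some frequency $\Omega$, so
$$\tau=2\cos\big(2\pi\sqrt{1-\lambda/\Omega^2}\,\big)=2-\pi^2\lambda^2/\Omega^4+O(\lambda^3).$$
The relation $\tilde\tau\equiv\tau^2-2$ would require $\tilde\Omega^4=\Omega^4/4$, whereas $\tilde T^*=2T^*$ gives $\tilde\Omega=\Omega/2$.

Thus the second family has type (O). Then $\tilde T^*=T^*$ and $\tilde\tau\equiv\tau$ modulo $\lambda^3$, and Lemma 4.2 applies as before. In every case the identity between the potentials extends from a neighbourhood of the critical point by analyticity.
\done

The constants $c$, $c_1$, $c_2$ cannot be recovered, since they do not change (\ref{KG}) except by an affine change of $\varphi$. By (\ref{ex}), the order $\epsilon^2$ cannot be lowered to $\epsilon^0$. We have not determined whether the order $\epsilon^2$ is also enough for type (O).

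\section{Extremal properties of symmetric potentials.}

In this section the potentials are only assumed smooth. For kink trains $L=\oint|\dot\varphi|^{-2}dt>0$, so the deformation is always defined.

We use the Riesz inequality on a circle \cite{BT}, with its equality case \cite[Theorem 2]{BH}. Let ${\cal K}$ be a bounded, positive, strictly decreasing function of the distance. Let $f\ge0$ be continuous and non-constant, and let $f^\sharp$ be its symmetric decreasing rearrangement. Then
$$\iint{\cal K}(m-m')f(m)f(m')\,dm\,dm'\le\iint{\cal K}(m-m')f^\sharp(m)f^\sharp(m')\,dm\,dm',$$
with equality only if $f$ is a translate of $f^\sharp$.

\stm{Theorem 5.1}{Let $V_0$ be smooth, periodic, even, and monotone on a half-period starting at $0$. Let $V$ be any smooth periodic potential whose kink trains have the same Whitham system as those of $V_0$ on an interval $I$. Then
$$0<B(\mu)\le B_0(\mu),\qquad \mu\in I .$$
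If equality holds at one value of $\mu$, then $V(\varphi)=c^2V_0((\varphi-c_1)/c)+c_2$.}

Proof. Normalize $V$ as in the proof of Theorem 4.1, so that $M=M_0$ on an interval of energies. The function $M=\int_0^P\sqrt{2(E-U)}\,d\varphi$ is analytic for $E>\max U$. Its expansion at infinity contains all the moments $\int_0^PU^j\,d\varphi$, $j\ge0$, with non-zero coefficients. So $U$ and $U_0$ have the same period and are equimeasurable.

Fix $E$ and put $p=\sqrt{2(E-U)}$. Use the coordinate $m$, $dm=p\,d\varphi$, on the circle $\mathbb R/M\mathbb Z$. The functions $f=p^{-4}$ and $f_0=p_0^{-4}$ are equimeasurable with respect to $dm$. By the assumptions on $V_0$, the function $f_0$ is a translate of $f^\sharp$.

By (\ref{wr}), $\chi=\eta/y_1$ satisfies $d\chi/dm=f-\kappa$. Let $\bar\chi$ be its mean in $m$. Formula (\ref{B}) and Fourier expansion give
$$B=M\int(\chi-\bar\chi)^2dm=M\iint{\cal K}(m-m')f(m)f(m')\,dm\,dm',$$
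$${\cal K}(x)=\frac M{12}-\frac{|x|}2+\frac{x^2}{2M},\qquad |x|\le\frac M2 .$$
This kernel is strictly decreasing in $|x|$. Adding a constant to make it positive changes the integrals for $f$ and $f_0$ by the same amount. The Riesz inequality gives $B\le B_0$.

In the case of equality $f$ is a translate of $f_0$. Since $d\varphi=f^{1/4}dm$ and $U=E-\frac12f^{-1/2}$, the potential $U$ is then a translate of $U_0$.
\done

In particular, the sine-Gordon equation is determined among all smooth periodic potentials by the Whitham system of its kink trains and one value of $B$. Every other potential with this Whitham system has strictly weaker dispersion at every $\mu\in I$.

For wells the inequality goes the other way.

\stm{Theorem 5.2}{Let $U$ and $U_0$ be smooth wells as in Section 4, with the same function $M$ for $0<E<E_1$, and let $U_0$ be even.

1) If $4E^2L<M$, then $B(E)\ge B_0(E)$. Equality holds only if $U=U_0$ on the segment covered by the orbit. The condition is satisfied for small $E$ and whenever $T'(E)\ge0$.

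2) If $B=B_0$ for all $0<E<E_1$, then $U=U_0$ in the whole well below the level $E_1$.}

Proof. 1) By Lemma 4.1,
$$B-B_0=4M\int_0^r\beta\chi_F\chi_G^2\,du\ge0 .$$
Equality forces $\chi_G=0$, so $G=0$ on $[0,r]$. The last claim follows from (\ref{small}) and $L=-T'$.

2) By the first part, $G$ vanishes near zero. Let $[0,r_0]$ be the largest interval on which it vanishes, and suppose that $r_0^{2n}<2E_1$. Take $r$ slightly larger than $r_0$. Then $p$ is small on $[r_0,r)$, so $\sigma>0$ there.

As $r\downarrow r_0$, the value $\chi_F(r_0)=\int_0^{r_0}\sigma F\,du$ tends to $+\infty$ and is $O(1/p(r_0))$. Hence $\chi_F>0$ on $[r_0,r)$, and $(p\chi_F/\sigma)(r_0)\to0$. On $[0,r_0]$ the function $\chi_G$ is constant. Integrating by parts on $[r_0,r]$ only, we obtain
$$Q(G,G)=\chi_G(r_0)^2\Big(\int_0^{r_0}pF\,du-\frac{p\chi_F}{\sigma}(r_0)\Big)+\int_{r_0}^r\beta\chi_F\chi_G^2\,du .$$
The bracket is positive for $r$ close to $r_0$. So $Q(G,G)=0$ forces $\chi_G=0$, and hence $G=0$, on $[r_0,r)$. This contradicts the choice of $r_0$.
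\done

The proof of Lemma 4.2 uses analyticity, and we leave open whether a smooth well that is not even is determined by its first correction.

\begin{thebibliography}{99}

\bibitem{Wh} G.B. Whitham, {\it Linear and Nonlinear Waves}, Wiley, New York, 1974.

\bibitem{Luke} J.C. Luke, A perturbation method for nonlinear dispersive wave problems, Proc. Roy. Soc. London A {\bf 292} (1966), 403--412.

\bibitem{LL} L.D. Landau, E.M. Lifshitz, {\it Mechanics}, 3rd ed., Pergamon, Oxford, 1976.

\bibitem{Tr} D. Treschev, Isonormal potentials in one degree of freedom, arXiv:2608.24624.

\bibitem{AB} M.J. Ablowitz, D.J. Benney, The evolution of multi-phase modes for nonlinear dispersive waves, Stud. Appl. Math. {\bf 49} (1970), 225--238.

\bibitem{M1} A.Ya. Maltsev, Whitham systems and deformations, J. Math. Phys. {\bf 47} (2006), 073505.

\bibitem{M2} A.Ya. Maltsev, The deformations of Whitham systems and Lagrangian formalism, arXiv:nlin/0601050.

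\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{M3} A.Ya. Maltsev, The Lorentz-invariant deformation of the Whitham system for the non-linear Klein--Gordon equation, arXiv:nlin/0609071.

\bibitem{LMNP} D.G. Levkov, V.E. Maslov, E.Ya. Nugaev, A.G. Panin, An effective field theory for large oscillons, arXiv:2208.04334.

\bibitem{JMMP} C.K.R.T. Jones, R. Marangell, P.D. Miller, R.G. Plaza, Spectral and modulational stability of periodic wavetrains for the nonlinear Klein--Gordon equation, arXiv:1312.1132.

\bibitem{Ro} L.M. Rodrigues, Linear asymptotic stability and modulation behavior near periodic waves of the Korteweg--de Vries equation, arXiv:1706.05752.

\bibitem{AL} A. Arsie, P. Lorenzoni, Flat $F$-manifolds, Miura invariants and integrable systems of conservation laws, J. Integrable Syst. {\bf 3} (2018).

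\bibitem{COV} C. Conca, R. Orive, M. Vanninathan, On Burnett coefficients in periodic media, J. Math. Phys. {\bf 47} (2006), 032902.

\bibitem{CG} Y. Colin de Verdi\`ere, V. Guillemin, A semi-classical inverse problem I: Taylor expansions, arXiv:0802.1605.

\bibitem{CdV} Y. Colin de Verdi\`ere, A semi-classical inverse problem II: reconstruction of the potential, arXiv:0802.1643.

\bibitem{BT} A. Baernstein II, B.A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, Duke Math. J. {\bf 43} (1976), 245--268.

\bibitem{BH} A. Burchard, H. Hajaiej, Rearrangement inequalities for functionals with monotone integrands, J. Funct. Anal. {\bf 233} (2006), 561--582; arXiv:math/0506336.

\end{thebibliography}

\end{document}
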